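\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\link}{link}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{Pure $O$-sequences and PS-ear decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture, going back to Chari, that the $h$-vector of
every PS-ear decomposable simplicial complex is a pure $O$-sequence. The
conjecture, which would imply Stanley's conjecture on matroid
$h$-vectors, was known to hold in dimension at most 2. We show that it
fails in every dimension at least 5. Our $h$-vectors are
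shifted sums of pure $O$-sequences that are not pure, with the
two summands realized by the deletion and the link of a vertex. The examples have
three ears, and those of dimension $d-1\geq 6$ have $d+3$ vertices. We
prove that neither number can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Stanley conjectured in 1977 that the $h$-vector of a matroid complex is a
pure $O$-sequence \cite{St1,St3}. One of the main structural results on
these complexes is due to Chari \cite{Ch}. He showed that a matroid complex
without coloops can be assembled from a join of boundaries of simplices by
attaching balls of a similar kind along their boundaries, just as a
2-connected graph is assembled from a cycle and paths. Such a \emph{PS-ear
decomposition} writes the $h$-vector as a sum of shifted rank vectors of
products of chains. Since the divisors of a monomial also form a product of
chains, this suggests that the decomposition is the real reason behind
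Stanley's conjecture. The subject of this paper is the resulting
strengthening, in the form studied in \cite{IJKKP,KN}:

\begin{conjecture}[Chari \cite{Ch}]\label{conj:chari}
The $h$-vector of a PS-ear decomposable simplicial complex is a pure
$O$-sequence.
\end{conjecture}

Conjecture~\ref{conj:chari} was proved in dimension 1 by Imani, Johnson,
Keeling-Garcia, Klee and Pinckney \cite{IJKKP}, and in dimension 2 by Klee
and Nugent \cite{KN}. In every dimension, results of Chari \cite{Ch} and
Swartz \cite{Sw} give inequalities for these complexes that parallel those
of Hibi \cite{Hi} and Hausel \cite{Ha} for pure $O$-sequences. Stanley's
conjecture itself is open, although it is known for many classes of
matroids; see \cite{CKV,CV,DKK,HSZ,KS,Me}, and \cite{Oh} for recent work.

We show that Conjecture~\ref{conj:chari} is false in every dimension at
least 5 (Theorem~\ref{thm:main}). Our smallest example has ten vertices,
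and its $h$-vector is $(1,4,9,11,10,6,3)$.

Our examples are related to work of H\`a, Stokes and Zanello \cite{HSZ}. They viewed the
$h$-vector of a matroid as the shifted sum of the $h$-vectors of a deletion
and a link, and then asked, as a question about sequences alone, when a
shifted sum of pure $O$-sequences is pure. In socle degree 3 this led them
to a proof of Stanley's conjecture. Our $h$-vectors are such shifted sums, in higher
socle degree, that no pure order ideal realizes. As a by-product, the conjecture on shifted sums made in \cite{HSZ}
fails in socle degree 6. All proofs are elementary and need no computer. At
the end of the paper we prove that Conjecture~\ref{conj:chari} does hold for
complexes with at most two ears, and for $(d-1)$-dimensional complexes with
at most $d+2$ vertices.

\section{Definitions and preliminary results}

We collect here the notation and the few standard facts that we need.
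General references are \cite{St3} for simplicial complexes and \cite{BMMNZ}
for pure $O$-sequences.

\subsection*{Simplicial complexes and $h$-vectors}
Let $\Delta$ be a simplicial complex of dimension $d-1$. Its
\emph{$h$-vector} $h(\Delta)=(h_0,\dots,h_d)$ is defined by
\begin{equation}\label{eq:h}
\sum_{i=0}^d h_it^i=\sum_{F\in\Delta}t^{\abs F}(1-t)^{d-\abs F}.
\end{equation}
We identify a vector with its generating polynomial, and we write
$[k]=1+t+\dots+t^{k-1}$.

For a vertex $v$, the \emph{deletion} $\Delta_{-v}$ consists of the faces
avoiding $v$, and the \emph{link} $\link_\Delta(v)$ consists of those
$F\in\Delta_{-v}$ with $F\cup\{v\}\in\Delta$. The \emph{join} of two
complexes on disjoint sets is
$\Delta*\Gamma=\{F\cup G\mid F\in\Delta,\ G\in\Gamma\}$. By \eqref{eq:h},
$h(\Delta*\Gamma)=h(\Delta)h(\Gamma)$.

\subsection*{PS-ear decompositions}
For a nonempty finite set $P$, let $\langle P\rangle$ be the complex of all
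subsets of $P$, and let $\partial P$ be the complex of its proper subsets.
A \emph{PS-sphere} is a join $S=\partial P_1*\dots*\partial P_r$, where the
$P_i$ are nonempty and pairwise disjoint. A part $P_i$ of size 1 is allowed,
and has no effect on the join. The faces of $S$ are the subsets of
$P_1\cup\dots\cup P_r$ that contain no $P_i$, and
\[h(S)=[\abs{P_1}]\cdots[\abs{P_r}].\]
A \emph{PS-ball} is a join $\langle\sigma\rangle*S$, where
$\sigma\neq\emptyset$ and $S$ is a PS-sphere. Its \emph{boundary} is
$\partial\sigma*S$.

A \emph{PS-ear decomposition} of a $(d-1)$-dimensional complex $\Delta$ is
an expression $\Delta=\Sigma_0\cup\Sigma_1\cup\dots\cup\Sigma_k$ as a union
of $(d-1)$-dimensional subcomplexes such that:
\begin{enumerate}
\item $\Sigma_0$ is a PS-sphere;
\item for $j\geq1$, $\Sigma_j=\langle\sigma_j\rangle*S_j$ is a PS-ball, and
its intersection with $\Sigma_0\cup\dots\cup\Sigma_{j-1}$ is its boundary.
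\end{enumerate}
We call all of $\Sigma_0,\dots,\Sigma_k$ \emph{ears}. By (2), $\sigma_j$ is
a minimal non-face of the union of the earlier ears, and the faces added at
step $j$ are the sets $\sigma_j\cup F$ with $F\in S_j$. Hence \eqref{eq:h}
gives Chari's formula
\begin{equation}\label{eq:ears}
h(\Delta)=h(\Sigma_0)+\sum_{j=1}^k t^{\abs{\sigma_j}}h(S_j).
\end{equation}
In particular, the number of ears is $h_d$.

\subsection*{Pure $O$-sequences and shifted sums}
An \emph{order ideal} is a finite nonempty set $X$ of monomials that is
closed under taking divisors. We call its maximal elements its
\emph{generators}, and $X$ is \emph{pure} if they all have the same degree
$e$, the \emph{socle degree}. For any set $Y$ of monomials, $Y_i$ denotes
the set of its elements of degree $i$. A \emph{pure $O$-sequence} is a
vector $(\abs{X_0},\dots,\abs{X_e})$ with $X$ pure. The \emph{shifted sum}
of two vectors $h$ and $h'$ is $h+th'$.

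The \emph{support} of a monomial is the set of variables dividing it. The
following observations will be used repeatedly.

\begin{remark}\label{rem:facts}
Let $m$ be a monomial of degree $e\geq3$.
\begin{enumerate}
\item If the support of $m$ has size $s$, then $m$ has exactly $s$ divisors
of degree $e-1$, and at most $\binom{s+1}{2}$ of degree $e-2$.
\item If $m'\neq m$ also has degree $e$, then $m$ and $m'$ have at most one
common divisor of degree $e-1$. Indeed, the least common multiple of two
such divisors would equal both $m$ and $m'$.
\item Suppose that $z^2\mid m$ and that the support of $m/z^2$ has size $s$.
Then, among the divisors of $m$ that are multiples of $z^2$, exactly $s$
have degree $3$ and exactly $s$ have degree $e-1$.
\end{enumerate}
\end{remark}

\section{Shifted sums that are not pure}

In this section we exhibit, in each socle degree $d\geq6$, a sequence ending
in 3 that is not a pure $O$-sequence. These sequences will be realized by
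PS-ear decomposable complexes in the next section. To exclude an order
ideal with three generators, we remove the divisors of a generator with the
largest support, and compare what is left in low and in high degrees.

\begin{notation}
Throughout the section, $X$ is a pure order ideal with exactly three
generators $m_1,m_2,m_3$, of degree $d\geq6$, and $Y$ is the set of
monomials of $X$ that do not divide $m_1$. A monomial of $X$ that is a
multiple of an element of $Y$ lies in $Y$. Thus, by purity, every element of
$Y$ of degree less than $d$ divides an element of $Y_{d-1}$.
\end{notation}

We begin with two lemmas on the squares that lie in $Y$.

\begin{lemma}\label{lem:one}
Suppose that $z^2\in Y$ and $\abs{Y_3}\leq1$. Then $Y_3=\{z^2s\}$ for some
variable $s$, possibly equal to $z$, and the only generator divisible by
$z^2$ is $z^2s^{d-2}$.
\end{lemma}

\begin{proof}
Some generator is divisible by $z^2$. If $m$ is any such generator and $s$
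is any variable dividing $m/z^2$, then $z^2s\in Y_3$. Since
$\abs{Y_3}\leq1$, this determines $s$, and hence $m$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that the support of $m_1$ has size at least $3$, that $Y$ contains
two distinct squares $y^2$ and $z^2$, and that each element of $Y_3$ is a
multiple of one of them. Then $(\abs{Y_3},\abs{Y_{d-1}})\neq(3,2)$.
\end{lemma}

\begin{proof}
Assume that $\abs{Y_3}=3$ and $\abs{Y_{d-1}}=2$.

Suppose first that no generator is divisible by $y^2z^2$. After renumbering,
$m_2$ is the only generator divisible by $y^2$, and $m_3$ is the only one
divisible by $z^2$. The multiples of $y^2$ and the multiples of $z^2$ in
$Y_{d-1}$ form two disjoint nonempty sets, so each set has one element. By
Remark~\ref{rem:facts}(3), $Y_3$ then contains only one multiple of $y^2$
and only one multiple of $z^2$. This contradicts $\abs{Y_3}=3$.

We may therefore assume that $y^2z^2\mid m_2$. Every divisor of $m_2$ of
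degree $d-1$ is a multiple of $y^2$ or $z^2$, and so lies in $Y$. Hence
$m_2=y^iz^j$ with $i,j\geq2$, and $Y_{d-1}$ consists of its two divisors of
degree $d-1$. It follows that $Y_3$ is the set of cubic divisors of $m_2$.
There are four of these if $i,j\geq3$. So, by symmetry, $m_2=y^{d-2}z^2$ and
\[Y_{d-1}=\{y^{d-3}z^2,\ y^{d-2}z\}.\]

Now $m_3$ has a divisor of degree $d-1$ that does not divide $m_1$. If $m_3$
is a power of a variable, this holds because $m_1$ involves at least three
variables. Otherwise it holds by Remark~\ref{rem:facts}(1) and (2). That
divisor lies in $Y_{d-1}$, and $d\geq 6$, so $y^3z\mid m_3$. Consequently,
$m_3$ has at least two divisors of degree $d-1$, and all of them are
multiples of $y^2$. They therefore lie in $Y_{d-1}$ and divide $m_2$,
contradicting Remark~\ref{rem:facts}(2).
\end{proof}

We can now prove the numerical result on which the paper rests. Set
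\[H^{(6)}=(1,4,9,11,10,6,3),\]
and, for $d\geq7$,
\[H^{(d)}=(1,3,6,7,\underbrace{8,\dots,8}_{d-6},7,5,3).\]
In the second case the entry 8 occurs in degrees $4,\dots,d-3$.

\begin{theorem}\label{thm:notpure}
For every $d\geq6$, the vector $H^{(d)}$ is not a pure $O$-sequence.
\end{theorem}

\begin{proof}
Suppose that $X$ is a pure order ideal realizing $H^{(d)}$. It has exactly
three generators.

\smallskip
\emph{The case $d\geq7$.} Here $X$ involves three variables $x,y,z$ and
contains all six quadratic monomials.

Assume first that no generator has support $\{x,y,z\}$. Since
$xy,xz,yz\in X$, the three supports are the three pairs of variables. Each
generator has two divisors of degree $d-1$, and $\abs{X_{d-1}}=5$, so two
generators share one. It must be a power of their common variable. Thus we
may take these two generators to be $x^{d-1}y$ and $x^{d-1}z$. Together they
have three divisors of degree $d-2$, and the third generator has at most
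three. This contradicts $\abs{X_{d-2}}=7$.

So we may assume that $m_1=x^ay^bz^c$ with $a\geq b\geq c\geq1$. Notice that
$a\geq3$. If $c\geq2$, then every cubic monomial other than $y^3$ and $z^3$
divides $m_1$, contradicting $\abs{X_3}=7$. Hence $c=1$ and $z^2\in Y$.

If $b\geq3$, then $m_1$ has seven cubic divisors. So $Y_3=\emptyset$, which
is impossible by Lemma~\ref{lem:one}.

If $b=2$, then $a=d-3\geq4$, and $m_1$ has six divisors in each of the
degrees 3 and 4. Thus $\abs{Y_3}=1$ and $\abs{Y_4}=2$. By
Lemma~\ref{lem:one}, the element of $Y_3$ is a multiple of $z^2$, and so
$y^3\notin X$. Since $a\geq4$, every element of $Y_4$ is then a multiple of
$z^2$. By the same lemma, $X_4$ contains only one such multiple, a
contradiction.

If $b=1$, then $m_1=x^{d-2}yz$ has four divisors of degree 3 and three of
degree $d-1$. Thus $\abs{Y_3}=3$ and $\abs{Y_{d-1}}=2$. Moreover
$y^2,z^2\in Y$, and every cubic monomial not dividing $m_1$ is a multiple of
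one of them. This contradicts Lemma~\ref{lem:two}.

\smallskip
\emph{The case $d=6$.} Now $X$ involves four variables $x,y,z,w$, and
exactly one quadratic monomial is missing from it. We distinguish three
possibilities.

(a) Some generator involves all four variables. We may assume that $m_1$ is
$x^2y^2zw$ or $x^3yzw$. The numbers of divisors of these monomials, degree
by degree, are
\[(1,4,8,10,8,4,1)\quad\text{and}\quad(1,4,7,8,7,4,1).\]

Let $m_1=x^2y^2zw$. Then $\abs{Y_2}=\abs{Y_3}=1$, and we may assume that
$z^2\in Y$ and $w^2\notin X$. By Lemma~\ref{lem:one}, $x^3,y^3\notin X$, and
one of $m_2,m_3$ is not divisible by $z^2$. That generator divides $m_1$,
which is absurd.

Let $m_1=x^3yzw$. Then $\abs{Y_2}=2$, $\abs{Y_3}=3$ and $\abs{Y_5}=2$, and
we may assume that $y^2,z^2\in Y$ and $w^2\notin X$. Each element of $Y_3$
is then a multiple of $y^2$ or $z^2$, contradicting Lemma~\ref{lem:two}.

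(b) Two generators have different supports of size 3, say $\{x,y,z\}$ for
$m_1$ and $\{x,y,w\}$ for $m_2$.

Suppose that they have a common divisor $f$ of degree 5. Then $f$ involves
only $x$ and $y$, so $m_1=fz$ and $m_2=fw$. None of $z^2,zw,w^2$ divides
$m_1$ or $m_2$, so at least two of them divide $m_3$. By symmetry we may
assume that $z^2w\mid m_3$. Then $m_3/z$ and $m_3/w$ divide neither $m_1$
nor $m_2$. Hence $\abs{X_5}\geq5+2=7$, a contradiction.

Therefore the degree 5 divisors of $m_1$ and $m_2$ are six distinct
monomials, and they make up $X_5$. By purity, every monomial of $X$ of
degree at most 5 divides $m_1$ or $m_2$. So the missing quadratic monomial
is $zw$, and it follows that $z^2\mid m_1$ and $w^2\mid m_2$. No fifth power
of a variable divides $m_1$ or $m_2$, so $m_3$ is not a power of a variable,
and it has at least two divisors of degree 5. By Remark~\ref{rem:facts}(2),
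one of them divides $m_1$ and another divides $m_2$. The first is a multiple
of $z$ and the second is a multiple of $w$. Thus $zw\mid m_3$, a
contradiction.

(c) Neither (a) nor (b) occurs. Since $X$ contains at least five squarefree
quadratic monomials, some generator has support of size 3. Say that $m_1$
has support $\{x,y,z\}$. Any generator divisible by $w$ then involves at
most two variables, while at least two of $wx,wy,wz$ lie in $X$. So we may
assume that $m_2$ and $m_3$ have supports $\{w,x\}$ and $\{w,y\}$. As
$\abs{X_5}=6<3+2+2$, two generators have a common divisor of degree 5. It
must be a power of their common variable, so it does not divide $m_1$. Hence
$m_2=w^5x$ and $m_3=w^5y$. These two monomials have three divisors of degree
4 in all, and $m_1$ has at most six. This contradicts $\abs{X_4}=10$, and
the proof is complete.
\end{proof}

Let $h$ and $h'$ be pure $O$-sequences of socle degrees $e$ and $e-1$.
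Suppose that $h'_i\leq h_i$ for all $i\leq e-1$, and that
$h'_i-h'_{i-1}\leq h_i-h_{i-1}$ for all $i\leq\lceil e/2\rceil$. It was
conjectured in \cite[Conjecture 3.1]{HSZ}, and proved there for $e\leq3$,
that the shifted sum $h+th'$ is then pure.

\begin{corollary}\label{cor:shift}
This conjecture fails for $e=6$.
\end{corollary}

\begin{proof}
The monomial $x^2y^2z^2$ gives the pure $O$-sequence $h=(1,3,6,7,6,3,1)$,
and the monomials $x^3y^2$ and $z^5$ give $h'=(1,3,4,4,3,2)$. We have
$h'_i\leq h_i$ for all $i$. Through degree 3, the first differences of $h$
and $h'$ are $(1,2,3,1)$ and $(1,2,1,0)$, respectively. But
$h+th'=H^{(6)}$.
\end{proof}

\section{Chari's conjecture in dimension at least 5}

We now realize the vectors $H^{(d)}$. Starting from a PS-sphere, we attach
one ear through a new vertex and then one through a new edge.

\begin{lemma}\label{lem:construction}
Let $\Sigma$ be a PS-sphere of dimension $d-1$, and let $S\subseteq\Sigma$
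be a PS-sphere of dimension $d-2$. Suppose that $u$ is a vertex of $\Sigma$
but not of $S$, and that $R$ is a facet of $S$ with $R\cup\{u\}\in\Sigma$.
Let $v$ be a new vertex. Then
\[\Delta=\Sigma\ \cup\ \bigl(\langle\{v\}\rangle*S\bigr)\ \cup\
\bigl(\langle\{u,v\}\rangle*\partial R\bigr)\]
is a PS-ear decomposition, and
\[h(\Delta)=h(\Sigma)+t\,h(S)+t^2[d-1].\]
\end{lemma}

\begin{proof}
Since $\abs R=d-1$, all three pieces have dimension $d-1$. The second is a
PS-ball that meets $\Sigma$ in its boundary $S$. The third is a PS-ball
whose boundary consists of those of its faces that do not contain $\{u,v\}$.
Each such face lies in $R\cup\{u\}$, which belongs to the first ear, or in
$R\cup\{v\}$, which belongs to the second. On the other hand, $\{u,v\}$
belongs to neither of the first two ears, because $u$ is not a vertex of
$S$. So the third ear meets the union of the others exactly in its boundary.
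The formula follows from \eqref{eq:ears}.
\end{proof}

In this construction, $\Delta_{-v}=\Sigma$ and
$\link_\Delta(v)=S\cup(\langle\{u\}\rangle*\partial R)$. Their $h$-vectors
are $h(\Sigma)$ and $h(S)+t[d-1]$, and both are pure $O$-sequences. The
first comes from one monomial, and the second from one monomial together
with a power of a further variable. Thus $h(\Delta)$ is a shifted sum of
pure $O$-sequences, as in \cite{HSZ}.

\begin{theorem}\label{thm:main}
For every $d\geq6$, there is a PS-ear decomposable complex of dimension
$d-1$, with three ears, whose $h$-vector is not a pure $O$-sequence. It has
$10$ vertices if $d=6$, and $d+3$ vertices if $d\geq7$. In particular,
Conjecture~\ref{conj:chari} is false in every dimension at least $5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:notpure}, it is enough to choose the data of
Lemma~\ref{lem:construction} so that $h(\Delta)=H^{(d)}$.

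For $d=6$, take
\begin{align*}
\Sigma&=\partial\{1,2,3\}*\partial\{4,5,6\}*\partial\{7,8,9\}, & u&=1,\\
S&=\partial\{2,3,5,6\}*\partial\{7,8,9\}, & R&=\{3,5,6,8,9\}.
\end{align*}
The facets of $\Sigma$ have size 6 and those of $S$ have size 5. A face of
$S$ avoids 1, 4 and some element of $\{7,8,9\}$, so $S\subseteq\Sigma$. The
set $R$ is a facet of $S$, and $R\cup\{1\}$ lies in $\Sigma$ because it
avoids 2, 4 and 7. The $h$-vector is $[3]^3+t[4][3]+t^2[5]$, that is,
\[(1,3,6,7,6,3,1)+(0,1,2,3,3,2,1)+(0,0,1,1,1,1,1)=H^{(6)}.\]

For $d\geq7$, take
\begin{align*}
\Sigma&=\partial\{1,2,3\}*\partial\{4,\dots,d+2\}, & u&=1,\\
S&=\partial\{2,3,4,5\}*\partial\{6,\dots,d+2\}, &
R&=\{3,4,5\}\cup\{7,\dots,d+2\}.
\end{align*}
The facets of $\Sigma$ have size $d$ and those of $S$ have size $d-1$. A
face of $S$ avoids 1 and some element of $\{6,\dots,d+2\}$, so
$S\subseteq\Sigma$. The set $R$ is a facet of $S$, and $R\cup\{1\}$ lies in
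$\Sigma$ because it avoids 2 and 6. The three summands of the $h$-vector
have the following coefficients:
\[
\begin{array}{c|cccccccc}
\text{degree}&0&1&2&3&4,\dots,d-3&d-2&d-1&d\\ \hline
{[3][d-1]}&1&2&3&3&3&3&2&1\\
t[4][d-3]&0&1&2&3&4&3&2&1\\
t^2[d-1]&0&0&1&1&1&1&1&1
\end{array}
\]
Their sum is $H^{(d)}$, as required.
\end{proof}

\begin{remark}\label{rem:matroid}
These complexes share further properties with matroids. They are vertex
decomposable: one first sheds $v$, and then sheds $u$ in the link of $v$,
leaving the PS-spheres $\Sigma$, $S$ and $\partial R$. Also, the vectors
$H^{(d)}$ are log-concave, as are all matroid $h$-vectors \cite{ADH,BST}.

However, they are not matroids. Let $P$ be the first part in the displayed
expression for $S$. Then $\{1,2,3\}$ and $P\cup\{v\}$ are minimal non-faces,
and both contain 2. Their union with 2 removed is
$\{u,v\}\cup(P\setminus\{2\})$, which is a face of the third ear. So the
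circuit exchange property fails.
\end{remark}

Our last result shows that three ears and $d+3$ vertices are the least
possible. For matroids, its two parts were obtained by Constantinescu and
Varbaro \cite{CV} and by De Loera, Kemper and Klee \cite{DKK}, respectively.

\begin{proposition}\label{prop:sharp}
Let $\Delta$ be a PS-ear decomposable complex of dimension $d-1$. Then
$h(\Delta)$ is a pure $O$-sequence in each of the following cases:
\begin{enumerate}
\item $\Delta$ has at most two ears;
\item $\Delta$ has at most $d+2$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a set of size $d+r$ containing the vertices of $\Delta$. By
adding parts of size 1, we may assume that the parts of $\Sigma_0$ partition
$V$, and that the parts of each $S_j$ partition $V\setminus\sigma_j$. Since
the facets have size $d$, each of these partitions has exactly $r$ parts.

(1) Let $\Sigma_0=\partial A_1*\dots*\partial A_r$, and set $a_i=\abs{A_i}$.
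The divisors of $m=\prod_i x_i^{a_i-1}$ realize $h(\Sigma_0)$, which settles
the case of one ear. If there is a second ear, then $\sigma_1$ is a minimal
non-face of $\Sigma_0$, say $\sigma_1=A_1$. Write
$S_1=\partial P_1*\dots*\partial P_r$ and $p_i=\abs{P_i}$. For $i\geq2$, the
set $A_i\subseteq V\setminus\sigma_1$ is not a face of
$S_1\subseteq\Sigma_0$, and so it contains one of the parts of $S_1$. As the
$A_i$ are disjoint, we can renumber the parts so that $P_i\subseteq A_i$ for
$i\geq2$. The monomial
\[m'=x_1^{a_1+p_1-1}\prod_{i\geq2}x_i^{p_i-1}\]
has degree $d$. Its divisors that do not divide $m$ are exactly those that
are multiples of $x_1^{a_1}$, and they are counted by
$t^{a_1}[p_1]\cdots[p_r]$. By \eqref{eq:ears}, the order ideal generated by
$m$ and $m'$ realizes $h(\Delta)$.

(2) Take $r=2$, and set $n=d+2$. We claim that for each $j$ there is a
partition of $V$ into nonempty classes $K_0,\dots,K_j$ with two properties.
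First, $\Delta_j=\Sigma_0\cup\dots\cup\Sigma_j$ consists of the sets whose
complement meets at least two classes. Second,
\begin{equation}\label{eq:codim2}
(1-t)^2h(\Delta_j)=1-\sum_{i=0}^jt^{n-\abs{K_i}}+jt^n.
\end{equation}
For $j=0$ we use the two parts of $\Sigma_0$. Assume the claim for $j$. The
minimal non-faces of $\Delta_j$ are the sets $V\setminus K_i$, so
$\sigma_{j+1}=V\setminus K_i$ for some $i$, and the two parts $P,Q$ of
$S_{j+1}$ partition $K_i$. The new faces are the sets whose complement lies
in $K_i$ and meets both $P$ and $Q$. By \eqref{eq:ears}, the left side of
\eqref{eq:codim2} increases by
\[t^{n-\abs{K_i}}(1-t^{\abs P})(1-t^{\abs Q})
=t^{n-\abs{K_i}}-t^{n-\abs Q}-t^{n-\abs P}+t^n.\]
Replacing $K_i$ by $P$ and $Q$ therefore proves the claim for $j+1$.

Now let $\Delta=\Delta_k$. Put $c_0=0$ and
$c_i=\abs{K_0}+\dots+\abs{K_{i-1}}$ for $1\leq i\leq k$. The monomials
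$x^{c_i-1}y^{n-c_i-1}$, $1\leq i\leq k$, have degree $d$. Grouping their
divisors according to the interval $[c_{i-1},c_i)$ that contains the
exponent of $x$, we see that they generate a pure order ideal with rank
vector
\[\sum_{i=1}^k t^{c_{i-1}}\,[c_i-c_{i-1}]\,[n-c_i].\]
Multiplying by $(1-t)^2$ gives
$\sum_{i=1}^k\bigl(t^{c_{i-1}}-t^{c_i}-t^{n-\abs{K_{i-1}}}+t^n\bigr)$. Since
$c_k=n-\abs{K_k}$, this is the right side of \eqref{eq:codim2} for $j=k$,
and the result follows.
\end{proof}

We close with what remains open. In view of \cite{IJKKP,KN} and
Theorem~\ref{thm:main}, the only dimensions in which the statement of
Conjecture~\ref{conj:chari} is undecided are 3 and 4. Stanley's conjecture
is not contradicted by our examples, but they limit the ways in which it can
be proved. By Remark~\ref{rem:matroid}, a PS-ear decomposition, vertex
decomposability and log-concavity together do not force an $h$-vector to be
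pure. By Corollary~\ref{cor:shift}, neither do the inequalities between link
and deletion proposed in \cite{HSZ}. A proof along either line will
therefore have to use more of the exchange property.

\end{document}
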